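\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CP}{\mathbb{CP}}

\begin{document}

\title{Symplectic weak Fano manifolds of dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We call a closed symplectic manifold weak Fano if its first Chern class has
positive top power and is represented by the limit of a deformation of the
symplectic form. In dimension four such a manifold is diffeomorphic to a del
Pezzo surface, and the weak Fano threefolds of algebraic geometry are simply
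connected, uniruled and form a bounded family. We show that all three properties
fail for symplectic six-manifolds. For every finitely presented group and every
positive even integer we construct a symplectic weak Fano six-manifold which is
not uniruled, with that fundamental group and that value of $c_1^3$. Other
examples are obtained by deforming a K\"ahler form on the blow-up of an abelian
threefold along a curve, and boundedness fails already among blow-ups of $\CP^3$
along one connected symplectic surface. The corresponding questions for monotone
six-manifolds, where the limiting form is required to be symplectic, are not
decided here.
\end{abstract}

\maketitle

\section{Introduction}

A closed symplectic manifold is called monotone, or Fano, when the class of its
symplectic form is the first Chern class. In dimension four these manifolds are
diffeomorphic to del Pezzo surfaces~\cite{Liu, OO}, while in dimension twelve the
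twistor spaces of hyperbolic six-manifolds provide examples with infinite
fundamental group~\cite{Rez, FP2010}. It is a long-standing problem to decide how
much of the theory of Fano threefolds is symplectic in nature. Fine and Panov
have raised the question of whether a symplectic Fano six-manifold must be
diffeomorphic to an algebraic one (cf.~\cite{FP2010, FP2015}), and Li and
Ruan~\cite[\S 3.3]{LR} have asked whether symplectic Fano manifolds are
uniruled. In the presence of a Hamiltonian circle action, Lindsay and
Panov~\cite{LP} proved that a symplectic Fano six-manifold is simply connected
and has Todd genus one.

On the algebraic side, the structure theorems behind these questions do not need
$c_1$ to be ample. They hold for every weak Fano threefold, that is, whenever
$c_1$ lies in the closure of the ample cone and $c_1^3>0$. Such a threefold is
simply connected~\cite{Tak} and rationally connected~\cite{Zh}, hence uniruled
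and of Todd genus $c_1c_2/24=1$. It belongs to a bounded family
(cf.~\cite{KMMT}), and $c_1^3\leq 72$~\cite{Pr}. The hypothesis has a symplectic
meaning, obtained on replacing K\"ahler forms by symplectic forms in a fixed
deformation class (Definition~\ref{def-wf} below). In dimension four it produces
no new manifolds. Indeed, some form in the deformation class then has
$c_1\cdot[\omega]>0$, so the manifold is rational or ruled~\cite{Liu, OO}, and
$c_1^2>0$ leaves only the del Pezzo surfaces.

We settle the weak Fano form of the above questions in dimension six, and the
answer is negative on every count. Any finitely presented group, together with
any positive even value of $c_1^3$, is realized by a symplectic weak Fano
six-manifold which has Todd genus zero and is not uniruled
(Theorem~\ref{thm-groups}). Since $c_1^3$ is even on every closed almost complex
six-manifold, these are all the conceivable groups and volumes. Moreover, both
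$c_1^3$ and $b_3$ are unbounded among weak Fano blow-ups of $\CP^3$ with $b_2=2$
(Theorem~\ref{thm-rational}). We do not obtain a counterexample to the
questions in their monotone form: our deformations converge smoothly to a closed
form in the class $c_1$, but that form is degenerate on a non-empty set.

The simplest example is a familiar projective variety. Let $C$ be a curve of
genus two, embedded in its Jacobian $A$, and blow up the product of $A$ with an
elliptic curve along $C\times\{0\}$. The canonical class of the result is the
exceptional divisor, and its only rational curves are the fibers of that divisor.
Nevertheless its K\"ahler forms can be deformed, through symplectic forms, until
their class is as close as one wishes to $c_1$, whose cube equals $2$
(Theorem~\ref{thm-abelian}).

The closest earlier examples known to us have $c_1^2=0$. Fine and
Panov~\cite{FP2013} realized all finitely presented groups by symplectic
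six-manifolds with $c_1=0$. Recently Wu~\cite{Wu}, answering a question
from~\cite{BDPP}, constructed aspherical symplectic manifolds of each dimension
$2n\geq 10$ with $c_1\cdot[\omega]^{n-1}>0$; their first Chern class is pulled
back from a Riemann surface. The weak Fano condition is considerably stronger
than this inequality. In particular, it makes all the numbers
$c_1^i\cdot[\omega]^{n-i}$ converge to one and the same positive limit.

The construction, carried out in \S\ref{DEF}, combines two deformations. The
first is the inflation of Lalonde and McDuff~\cite{LM}, performed along a
four-torus or a K3 surface whose normal bundle has been made negative by blowing
up a curve. It can be continued indefinitely, because on such a divisor a line of
closed two-forms may run from a positive class to a negative one without ever
degenerating. This is the phenomenon underlying Karshon's non-log-concave
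Duistermaat--Heckman measure~\cite{Kar}. The second deformation subtracts large
multiples of the class of a torus fiber, at the cost of a term of lower order; it
is akin to the arguments used to compute symplectic cones of torus fibrations in
dimension four~\cite{Gei, DL}. To prescribe the fundamental group we rely on
Gompf's construction~\cite{Go}, and on symplectic sums along four-tori with the
two factors interchanged, as in~\cite{Akh}. In \S\ref{WF} we check that the two
deformations add up to exactly $c_1$.

\section{Deformations of the symplectic class} \label{DEF}

\subsection{Quadratic deformations and inflation} \label{QD}
By a \emph{divisor} we mean a closed symplectic submanifold of real codimension
two, possibly disconnected or empty. Its Poincar\'e dual class is written $[D]$
and its normal bundle $N_D$. Cohomology has real coefficients unless otherwise
indicated.

\begin{defn} \label{def-wf}
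A closed connected symplectic manifold $(M,\omega)$ of dimension $2n$ is
\emph{weak Fano} if $c_1(M)^n>0$ and there is a smooth path of closed two-forms
$\omega_t$, $t\in[0,1]$, such that
\begin{equation*}
\omega_1=\omega, \qquad \omega_t \text{ is symplectic for } t>0, \qquad
[\omega_0]=c_1(M).
\end{equation*}
\end{defn}

A smooth weak Fano variety, with any K\"ahler form, satisfies this definition,
since by the base point free theorem $c_1$ has a semipositive representative.
The paths that we shall use are of the following special kind.

\begin{defn} \label{def-quad}
A \emph{quadratic deformation} of a symplectic form $\omega$ is a pair
$(\gamma,\theta)$ of closed two-forms such that
\begin{equation*}
\omega+r\gamma+r^2\theta \quad \text{is nondegenerate for every } r\in\R .
\end{equation*}
Its \emph{direction} is the class $[\theta]$, and its \emph{support} is the union
of the supports of $\gamma$ and $\theta$.
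\end{defn}

If $(\gamma_i,\theta_i)$ are quadratic deformations with pairwise disjoint
supports and $n_i\geq 0$, then
\begin{equation} \label{sum}
\Big(\sum_i \sqrt{n_i}\,\gamma_i ,\ \sum_i n_i\theta_i\Big)
\end{equation}
is again a quadratic deformation. Furthermore, for any quadratic deformation the
form
\begin{equation} \label{path}
\omega_t \,=\, t^2\omega+t(1-t)\gamma+(1-t)^2\theta
\end{equation}
is symplectic when $0<t\leq 1$. Thus $M$ is weak Fano as soon as $c_1(M)^n>0$ and
$\omega$ has a quadratic deformation with direction $c_1(M)$.

We begin by recording the form of inflation which will be needed.

\begin{lemma} \label{inflate}
Let $D$ be a divisor in $(M,\omega)$, and let $\nu$ be a closed two-form on $D$
representing $c_1(N_D)$. Assume that $\omega|_D+t\nu$ is nondegenerate for all
$t\geq 0$. Then $[D]$ is represented by a closed form $\tau$, supported in an
arbitrarily small neighborhood of $D$, such that $\omega+t\tau$ is symplectic for
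all $t\geq 0$. In particular, $(0,\tau)$ is a quadratic deformation with
direction $[D]$.
\end{lemma}

\begin{proof}
View $q\colon N_D\to D$ as a Hermitian line bundle, and put $\varrho(v)=\pi|v|^2$.
Choose a unitary connection whose angular form $\alpha$, normalized to have
integral $1$ over the fiber circles, satisfies $d\alpha=-q^*\nu$. By the
symplectic neighborhood theorem, for small $\varrho_0>0$ a neighborhood of $D$ is
identified with $\{\varrho<\varrho_0\}$ in such a way that
\begin{equation*}
\omega=q^*(\omega|_D)+d(\varrho\alpha).
\end{equation*}
After decreasing $\varrho_0$, we may assume that $\omega|_D+u\nu$ is
nondegenerate for all $u\geq-\varrho_0$.

Let $g\colon[0,\varrho_0]\to[-1,0]$ be smooth and nondecreasing, equal to $-1$
near $0$ and to $0$ near $\varrho_0$. The form $\tau=d(g(\varrho)\alpha)$ equals
$q^*\nu$ near $D$, so it extends smoothly over $D$, and it is a Thom form. Away
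from $D$,
\begin{equation*}
\omega+t\tau \,=\, q^*(\omega|_D)-(\varrho+tg)\,q^*\nu
+(1+tg')\,d\varrho\wedge\alpha .
\end{equation*}
This is nondegenerate for $t\geq 0$, because $1+tg'>0$ and
$-(\varrho+tg)\geq-\varrho_0$. At the points of $D$ the form $\omega+t\tau$ is
the direct sum of $\omega|_D+t\nu$ and the area form of the fiber.
\end{proof}

\subsection{Blowing up a curve inside a divisor} \label{BL}
Let $(X,\omega_X)$ be a closed symplectic six-manifold, $S\subset X$ a connected
divisor, and $C\subset S$ a closed connected symplectic surface. We describe the
blow-up of $X$ along $C$ in a way which keeps track of the form on $S$.

Choose a complex structure on $C$ and holomorphic structures on the line bundles
$L_1$, the normal bundle of $C$ in $S$, and $L_2=N_S|_C$, all compatible with the
symplectic orientations. A tubular neighborhood map from $L_1\oplus L_2$ to $X$
which carries $L_1$ into $S$ defines a complex structure $J$ near $C$, for which
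$C$ and $S$ are complex submanifolds. It is compatible with $\omega_X$ along $C$,
and therefore tamed by $\omega_X$ in a neighborhood of $C$. When $X$ already
has an integrable tamed complex structure for which $C$ and $S$ are complex, we
use that one.

Let $p\colon M\to X$ be the complex blow-up along $C$, with exceptional divisor
$E$, and let $D$ be the proper transform of $S$. The map $p$ identifies $D$ with
$S$, and it induces an isomorphism of fundamental groups. Omitting $p^*$ in front
of cohomology classes, one has
\begin{equation} \label{classes}
\begin{gathered}
c_1(M)=c_1(X)-[E], \qquad [D]=[S]-[E], \\
c_1(N_D)=c_1(N_S)-[C].
\end{gathered}
\end{equation}
Give $\mathcal O(-E)$ a Hermitian metric which is flat outside a small
neighborhood of $E$ and restricts to a Fubini--Study metric on each fiber of
$E\to C$, and let $\eta$ be its Chern form. Set
\begin{equation} \label{blowform}
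\omega \,=\, p^*\omega_X+\delta\eta .
\end{equation}
Over the support of $\eta$ one has $p^*\omega_X(v,Jv)\geq 0$. For a unit vector
$v$, equality holds only if $v$ is tangent to a fiber of $E\to C$, and then
$\eta(v,Jv)>0$. By compactness, $\omega$ tames $J$ over the support of $\eta$ for
all small $\delta>0$. It is then a symplectic form on $M$, for which $E$ is a
divisor.

\begin{prop} \label{prop-blow}
Assume that $c_1(N_S)-[C]$ is represented by a closed form $\nu$ on $S$ such that
all convex combinations of $\omega_X|_S$ and $\nu$ are nondegenerate. Then for
small $\delta>0$ the form \eqref{blowform} has a quadratic deformation with
direction $[D]$, supported in an arbitrarily small neighborhood of $D$.
\end{prop}

\begin{proof}
Under the identification of $D$ with $S$ we have
$\omega|_D=\omega_X|_S+\delta\,\eta|_D$. Since $S\times[0,1]$ is compact, the
convex combinations of $\omega|_D$ and $\nu$ are nondegenerate for small
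$\delta$. Hence $D$ is a divisor and $\omega|_D+t\nu$ is nondegenerate for all
$t\geq 0$. In view of \eqref{classes}, Lemma~\ref{inflate} applies.
\end{proof}

The next lemma verifies the hypothesis for suitable four-tori with trivial normal
bundle, with $\nu=-c$.

\begin{lemma} \label{torus}
For every integer $d\geq 1$ there exist an abelian surface $A$, a smooth
connected curve $C\subset A$ with $[C]^2=2d$, a constant K\"ahler form $c$
representing $[C]$, and a constant two-form $\omega_A$, such that
\begin{itemize}
\item[(i)] $\omega_A$ tames the complex structure of $A$;
\item[(ii)] all convex combinations of $\omega_A$ and $-c$ are nondegenerate;
\item[(iii)] $(A,\omega_A)$ is symplectomorphic to a product of two symplectic
two-tori, the area of the first of which can be prescribed.
\end{itemize}
\end{lemma}

\begin{proof}
Take for $C$ the preimage of a smooth curve of genus two, embedded in its
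Jacobian, under an isogeny of degree $d$. It is smooth and ample, hence
connected, and $[C]^2=2d$. Let $\beta$ be the real part of a nonzero holomorphic
two-form on $A$. Then $\beta(v,Jv)=0$ for all $v$, while $\beta\wedge c=0$ and
$\beta^2>0$. So $c+\beta$ satisfies (i), and it satisfies (ii) because
\begin{equation*}
\big((1-u)(c+\beta)-uc\big)^2=(1-2u)^2c^2+(1-u)^2\beta^2>0, \qquad u\in[0,1].
\end{equation*}
Both conditions are open, so they also hold for a nearby constant form with
rational periods. By the normal form of alternating forms on a lattice, the
latter splits as a sum of area forms on two real subtori. Finally, (i) and (ii)
are preserved when the form is multiplied by a positive constant.
\end{proof}

\subsection{Subtracting the class of a fiber} \label{SUB}
We now produce quadratic deformations whose direction is the \emph{negative} of
the class of a divisor. Here the linear term $\gamma$ is indispensable, since
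without it the volume would become negative.

\begin{lemma} \label{shear}
Let $(A,\omega_A)$ be a torus with a constant symplectic form,
$(\Sigma,\omega_\Sigma)$ a closed surface of positive genus, and $z\in\Sigma$.
The form $\omega_A+\omega_\Sigma$ on $A\times\Sigma$ has a quadratic deformation
with direction $-[A\times\{z\}]$ whose support misses $A\times\{z\}$.
\end{lemma}

\begin{proof}
Choose closed one-forms $\xi_1,\xi_2$ on $\Sigma$, vanishing near $z$, with
$\int_\Sigma\xi_1\wedge\xi_2=1$, and constant vector fields $u_1,u_2$ on $A$ with
$\omega_A(u_1,u_2)=-1$. The automorphism
\begin{equation*}
(v,w)\ \longmapsto\ \big(v+r\,\xi_1(w)u_1+r\,\xi_2(w)u_2,\ w\big)
\end{equation*}
of the vector bundle $TA\oplus T\Sigma$ pulls $\omega_A+\omega_\Sigma$ back to
\begin{equation*}
\omega_A+\omega_\Sigma+r\sum_{j=1}^2\xi_j\wedge\iota_{u_j}\omega_A
-r^2\,\xi_1\wedge\xi_2 .
\end{equation*}
This form is therefore nondegenerate, and its coefficients are closed.
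\end{proof}

For the control of the fundamental group we need a simply connected substitute
for the handle used above. Fix an elliptic K3 surface $f\colon Y\to\CP^1$ with a
section and with nodal singular fibers, a regular fiber $T=f^{-1}(0)$, and a
nonzero holomorphic two-form $\sigma$. Recall that $Y\setminus T$ is simply
connected (see~\cite{GS}).

\begin{lemma} \label{k3}
Every K\"ahler form $\kappa$ on $Y$ has a quadratic deformation
$(\gamma,f^*\mu)$ with support in $Y\setminus T$, where $\mu$ is a two-form on
$\CP^1$ of integral $-1$.
\end{lemma}

\begin{proof}
Let $w$ be a holomorphic coordinate at $0\in\CP^1$, regarded also as a function
near $T$. The form $\re\sigma$ restricts to zero on every fiber. By the homotopy
formula in a tubular neighborhood of $T$, one has there $\re\sigma=d\lambda$ with
$|\lambda|=O(|w|)$. Fix a smooth function $\chi$ which equals $1$ on $[0,1]$ and
$0$ on $[2,\infty)$, and for small $\epsilon>0$ put
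\begin{equation*}
\gamma \,=\, \re\sigma-d\big(\chi(|w|/\epsilon)\,\lambda\big).
\end{equation*}
This closed form vanishes on $\{|w|\leq\epsilon\}$, equals $\re\sigma$ outside
$\{|w|<2\epsilon\}$, and is bounded uniformly in $\epsilon$. As the cut-off
function is constant on the fibers, $\gamma$ still restricts to zero on them.
Hence $\gamma\wedge f^*\mu=0$ for every two-form $\mu$ on $\CP^1$. Since also
$(f^*\mu)^2=0$, we obtain
\begin{equation} \label{square}
(\kappa+r\gamma+r^2f^*\mu)^2 \,=\, \big(1+2ra+r^2(b+2e)\big)\,\kappa^2 ,
\end{equation}
where the functions $a,b,e$ are defined by
\begin{equation*}
\kappa\wedge\gamma=a\,\kappa^2, \qquad \gamma^2=b\,\kappa^2, \qquad
\kappa\wedge f^*\mu=e\,\kappa^2 .
\end{equation*}

We take $\mu=\mu_+-\mu_-$, with $\mu_\pm\geq 0$ chosen as follows. The form
$\mu_-\neq0$ is independent of $\epsilon$, vanishes near $0$, and is so small that
$2\kappa\wedge f^*\mu_-\leq(\re\sigma)^2$. This is possible because
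$(\re\sigma)^2$ is a volume form. The form $\mu_+$ is supported in
$\{\epsilon/2\leq|w|\leq3\epsilon\}$, is bounded by $B\,i\,dw\wedge d\bar w$, and
equals this bound on $\{\epsilon\leq|w|\leq2\epsilon\}$. Because $a$ and $b$ are
uniformly bounded and $f$ is a holomorphic submersion near $T$, the constant $B$
can be chosen independently of $\epsilon$ so that
\begin{equation*}
b+2e\,\geq\,a^2+1 \qquad \text{on } \{\epsilon\leq|w|\leq2\epsilon\}.
\end{equation*}
On this set the coefficient of $\kappa^2$ in \eqref{square} is at least
$(1+ra)^2+r^2>0$. Elsewhere $a=0$, since $\kappa\wedge\re\sigma=0$, and
$b+2e\geq0$, so the coefficient is at least $1$. Thus $(\gamma,f^*\mu)$ is a
quadratic deformation.

Finally $\int\mu_+=O(\epsilon^2)$, so that $\int\mu<0$ for small $\epsilon$. A
rescaling as in \eqref{sum} makes the integral equal to $-1$.
\end{proof}

\subsection{Prescribing the fundamental group} \label{FG}
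We collect in a definition the properties required of the manifold that will be
blown up.

\begin{defn} \label{def-adm}
An \emph{admissible triple of degree $d$} consists of a closed connected
symplectic six-manifold $X$ of Euler characteristic zero and two disjoint
divisors $S$ and $Z$ with trivial normal bundles, such that
\begin{itemize}
\item[(a)] $S$ is symplectomorphic to a torus $(A,\omega_A)$ as in
Lemma~\ref{torus}, and the components of $Z$ are products of two symplectic
two-tori;
\item[(b)] $c_1(X)=-[Z]$;
\item[(c)] there is a quadratic deformation with direction $-[S]-[Z]$ whose
support misses $S$.
\end{itemize}
\end{defn}

For instance, let $\Sigma$ have genus $h\geq1$. By Lemma~\ref{shear} and
\eqref{sum}, the product $X=A\times\Sigma$ gives an admissible triple, with $S$
one fiber over $\Sigma$ and $Z$ the union of $2h-2$ others.

\begin{prop} \label{prop-group}
For every finitely presented group $\Gamma$ and every $d\geq1$ there is an
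admissible triple $(X,S,Z)$ of degree $d$ with $\pi_1(X)\cong\Gamma$.
\end{prop}

\begin{proof}
We use the following fact from Gompf's proof of~\cite[Theorem 4.1]{Go}. There are
a closed surface $\Sigma$ of genus $h\geq1$, a symplectic form on
$W=\Sigma\times\T^2$ arbitrarily close to a product form, and pairwise disjoint
embedded symplectic tori $T_0=\{z_0\}\times\T^2$, $T_1,\dots,T_m$ with trivial
normal bundles, such that $\Gamma$ is the quotient of $\pi_1(W)$ by the normal
subgroup generated by the images of all the $\pi_1(T_i)$.

Put $P=W\times\T^2$ and $F_i=T_i\times\T^2$. Let $V\subset\Sigma$ be a small disc
about $z_0$ such that $V\times\T^2$ misses $T_1,\dots,T_m$. Choose two further
points $z',z''\in V$, and set
\begin{equation*}
F_{m+1}=\{z'\}\times\T^2\times\T^2, \qquad S=\{z''\}\times\T^2\times\T^2 .
\end{equation*}
By Lemma~\ref{torus}(iii), the area of the last factor of $P$ can be chosen so
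that $S$ is symplectomorphic to $(A,\omega_A)$.

For $0\leq i\leq m+1$ let $Q_i$ be a copy of $Y\times\T^2$, with a product
K\"ahler form, and identify the divisor $T\times\T^2\subset Q_i$ with $F_i$ by a
product of two area preserving maps. When $i\leq m$ we match the elliptic fiber
$T$ with $T_i$, and when $i=m+1$ we match $T$ with the last factor of $P$. The
areas are made to agree by scaling the two factors of $Q_i$. We let $X$ be the
symplectic sum~\cite[Theorem 1.4]{Go} of $P$ and all the $Q_i$ along these
divisors.

To recall its construction, a framing of the normal bundle on each side gives a
symplectic product neighborhood $F_i\times\Delta$, with $\Delta\subset\C$ a small
disc. One removes $F_i\times\{0\}$ and glues the two punctured neighborhoods by
an area preserving map of $\Delta\setminus\{0\}$ which turns it inside out. Thus
$P\setminus\bigcup F_i$ and the sets $Q_i^\circ=(Y\setminus T)\times\T^2$ are open
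symplectic submanifolds of $X$. The $Q_i^\circ$ are disjoint from each other and
from $S$. The framings will be specified below. All the summands and all the
$F_i$ have Euler characteristic zero, and so does $X$.

The fundamental group of the $i$-th neck $F_i\times(\Delta\setminus\{0\})$ maps
onto $\pi_1(Q_i^\circ)=\Z^2$, with kernel generated by the meridian and by a
push-off of $\pi_1(T)$. By van Kampen's theorem, $\pi_1(X)$ is the quotient of
$\pi_1(P)$ obtained by killing $\pi_1(T_0),\dots,\pi_1(T_m)$ and the fundamental
group of the last factor. Hence $\pi_1(X)\cong\Gamma$, whatever the framings.

We turn to the canonical bundle. Let $\zeta$ be a smooth $(1,0)$-form on $\Sigma$
with exactly $2h-2$ zeros, all nondegenerate and positive, lying in
$V\setminus\{z_0,z',z''\}$. Its product with a nonzero constant $(2,0)$-form on
$\T^2\times\T^2$ is a section $s_P$ of the canonical bundle of $P$, which vanishes
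on $2h-2$ fibers over $V$. We take $\Delta$ small enough for the necks to avoid
these. On $Q_i$ let $s_i$ be the product of $\sigma$ with a nonzero constant
$(1,0)$-form on $\T^2$; this section has no zeros.

The canonical bundle of a product of two two-tori has a preferred homotopy class
of trivializations $\varphi$, that of the constant ones. Our identifications
preserve it, since a diffeomorphism of a two-torus is isotopic to a linear map. A
framing of $F_i$ determines the trivialization $\varphi\wedge dw$ of the ambient
canonical bundle along $F_i$, where $w$ is the coordinate on $\Delta$. Homotopy
classes of framings and of trivializations are both torsors over $H^1(F_i;\Z)$.
So on each side there is exactly one class of framings for which
$\varphi\wedge dw$ is homotopic to $s_P$, respectively $s_i$, and we use these to
form the sum. For $F_0\subset P$ this is the product framing. In $Q_i$ it is the
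framing defined by $f$, because $\sigma/df$ is a nowhere vanishing holomorphic
one-form on $T$.

Write $[F_i]\in H^2(X)$ for the class of a slice $F_i\times\{w\}$ of the $i$-th
neck. By the last two remarks, $[F_i]$ is also the class of the product with
$\T^2$ of a regular fiber of $f$ in $Q_i^\circ$, while $S$ and the components of
the zero set of $s_P$ have class $[F_0]$.

The gluing map of the neck is isotopic to an inversion. In the coordinate $w$ of
the side of $P$, the section $s_i$ is therefore homotopic to
$w^{-2}\varphi\wedge dw$. Consequently $s_P$ and $s_i$ can be joined across the
neck by a section modeled on
\begin{equation*}
(w-w_1)(w-w_2)\,w^{-2}\,\varphi\wedge dw ,
\end{equation*}
which vanishes transversally and positively on two slices. We obtain a section of
the canonical bundle of $X$ whose zero set $Z$ is a disjoint union of symplectic
product tori with trivial normal bundles, disjoint from $S$, and
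\begin{equation*}
-c_1(X)\,=\,[Z]\,=\,(2h-2)[F_0]+2\sum_{i=0}^{m+1}[F_i].
\end{equation*}
This proves (a) and (b).

The deformation of Lemma~\ref{k3}, pulled back to $Q_i^\circ$ and extended by
zero, is a quadratic deformation on $X$ with direction $-[F_i]$. The supports of
these deformations are disjoint from each other and from $S$. As $[S]+[Z]$ is a
combination of the $[F_i]$ with positive coefficients, (c) follows from
\eqref{sum}.
\end{proof}

\section{Weak Fano six-manifolds} \label{WF}

A closed symplectic manifold is \emph{uniruled} if some genus zero Gromov--Witten
invariant with a point insertion, in a nonzero homology class, does not vanish.
This property depends only on the deformation class of the symplectic form, and
for projective manifolds it agrees with the usual notion (see~\cite[\S 3.1]{LR}).
We shall rule it out by means of an observation recorded in~\cite[\S 3.3]{LR}.

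\begin{lemma} \label{nonunir}
A closed symplectic six-manifold $M$ which contains a divisor $G$ with
$[G]=-c_1(M)$ is not uniruled.
\end{lemma}

\begin{proof}
Choose a tamed almost complex structure $J$ which preserves $TG$ and is generic
away from $G$. The simple $J$-holomorphic spheres not contained in $G$ are then
regular~\cite[Chapter 3]{MS}. Up to reparametrization, those in a class $B$ form a
manifold of dimension $2c_1(B)$. If there is such a sphere, positivity of
intersections gives $c_1(B)=-[G]\cdot B\leq0$. There are thus only countably many
of them, and some point of $M\setminus G$ lies on no nonconstant $J$-holomorphic
sphere. All genus zero invariants in nonzero classes with a point insertion
therefore vanish.
\end{proof}

\begin{prop} \label{prop-main}
Let $(X,S,Z)$ be an admissible triple of degree $d$, and let $M$ be the blow-up
of $X$ along the curve $C\subset S$ of Lemma~\ref{torus}, with the form
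\eqref{blowform} for small $\delta$. Then $M$ is weak Fano and is not uniruled,
and
\begin{equation} \label{numbers}
c_1^3=2d, \qquad c_1c_2=0, \qquad c_3=-2d .
\end{equation}
\end{prop}

\begin{proof}
Let $U$ be a neighborhood of $S$ which misses $Z$ and the support of the
deformation in Definition~\ref{def-adm}(c). We take $\eta$ to be supported in
$p^{-1}(U)$. That deformation then lifts to $M$, with direction $-[S]-[Z]$. By
Lemma~\ref{torus}, the curve $C$ is symplectic and Proposition~\ref{prop-blow}
applies with $\nu=-c$. It gives a second quadratic deformation, supported in
$p^{-1}(U)$, with direction $[D]$. By \eqref{classes}, their sum has direction
\begin{equation} \label{key}
[D]-[S]-[Z] \,=\, -[E]-[Z] \,=\, c_1(M).
\end{equation}

To compute the Chern numbers, represent $[S]$ by a push-off $S'$ of $S$ inside
$U$. The submanifolds $D$, $S'$ and $Z$ of $M$ are pairwise disjoint, and the last
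two have trivial normal bundles. Hence \eqref{key} gives
\begin{equation*}
c_1^3=[D]^3=\int_A(-c)^2=2d>0 ,
\end{equation*}
and the path \eqref{path} shows that $M$ is weak Fano. Each component $F$ of
$D\cup S'\cup Z$ is a torus with trivial complex tangent bundle, so
$c_2(M)|_F=c_2(F)+c_1(F)c_1(N_F)=0$. Therefore $c_1c_2=0$. The blow-up adds the
Euler characteristic of $C$ to that of $X$, and the former equals $-[C]^2=-2d$ by
adjunction. This proves \eqref{numbers}.

Finally, $E\cup Z$ is a divisor for the form \eqref{blowform}, and its class is
$-c_1(M)$. By Lemma~\ref{nonunir}, $M$ is not uniruled.
\end{proof}

We first apply this to the product $A\times\Sigma$.

\begin{thm} \label{thm-abelian}
Let $C\subset A$ be as in Lemma~\ref{torus}, let $\Sigma$ be a smooth projective
curve of positive genus, and let $M$ be the blow-up of $A\times\Sigma$ along
$C\times\{z\}$. With any K\"ahler form, the projective threefold $M$ is a
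symplectic weak Fano manifold with $c_1^3=2d$, and it is not uniruled.
\end{thm}

\begin{proof}
Carry out the construction of \S\ref{BL} with the given complex structure, which
is tamed by $\omega_A+\omega_\Sigma$. The form \eqref{blowform} then tames the
complex structure on all of $M$, so the segment joining it to any K\"ahler form
consists of symplectic forms. The assertion follows from
Proposition~\ref{prop-main}.
\end{proof}

Since blowing up does not change the fundamental group,
Propositions~\ref{prop-group} and~\ref{prop-main} together yield our main result.

\begin{thm} \label{thm-groups}
For every finitely presented group $\Gamma$ and every integer $d\geq1$ there is a
symplectic weak Fano six-manifold $M$ which is not uniruled and satisfies
\begin{equation*}
\pi_1(M)\cong\Gamma, \qquad c_1^3=2d, \qquad c_1c_2=0, \qquad c_3=-2d .
\end{equation*}
\end{thm}

One might still hope for boundedness among manifolds obtained from projective
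space by blowing up. Replacing the torus by a quartic surface shows that this
fails as well. The class $[D]$ is now anticanonical, so the deformations of
\S\ref{SUB} are not needed.

\begin{thm} \label{thm-rational}
There is a sequence of closed connected symplectic surfaces in $\CP^3$ whose
blow-ups are symplectic weak Fano manifolds with $c_1^3\to\infty$ and
$b_3\to\infty$. These manifolds are simply connected, with $b_2=2$ and
$c_1c_2=24$.
\end{thm}

\begin{proof}
Normalize the Fubini--Study form to represent the hyperplane class, and let
$\kappa$ be its restriction to a smooth quartic surface $S$. Let $\beta$ be the
real part of a nonzero holomorphic two-form on $S$. For the K\"ahler metric,
$\kappa$ and $\beta$ are nowhere zero, self-dual and pointwise orthogonal. Hence
the symplectic form $c=\kappa+\beta$ has the following two properties:
\begin{itemize}
\item[(i)] $x\kappa+yc$ is nondegenerate for all $(x,y)\in\R^2\setminus\{0\}$;
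\item[(ii)] some almost complex structure $J'$ compatible with $c$ is tamed by
$\kappa$.
\end{itemize}
For (ii), take the orthogonal almost complex structure determined by the
self-dual form $c$. Then $\kappa(v,J'v)=|v|^2\cos\vartheta$, where
$\vartheta<\pi/2$ is the pointwise angle between $\kappa$ and $c$. Both
properties are open, so we may replace $c$ by a nearby closed form with rational
class.

By Donaldson's theorem~\cite{Don}, for all large and sufficiently divisible $k$
the class $k[c]$ is dual to a connected embedded surface $C_k\subset S$, whose
oriented tangent planes approach $J'$-complex lines uniformly as $k\to\infty$. By
(ii), $C_k$ is symplectic for $\kappa$ when $k$ is large. The form
$\nu_k=4\kappa-kc$ represents $c_1(N_S)-[C_k]$, and by (i) all convex
combinations of $\kappa$ and $\nu_k$ are nondegenerate.
Proposition~\ref{prop-blow} thus gives, on the blow-up $M_k$ along $C_k$, a
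quadratic deformation with direction
\begin{equation*}
[D]=[S]-[E]=c_1(M_k).
\end{equation*}
One has $c_1^3=\int_S\nu_k^2$, which is positive and tends to infinity, so $M_k$
is weak Fano. As $D$ is a K3 surface, $c_1c_2=c_2(D)=24$. Finally, $M_k$ is simply
connected with $b_2=2$, and $b_3$ is twice the genus of $C_k$, which by
adjunction gives $b_3=2+k^2\int_Sc^2$.
\end{proof}

\begin{remark} \label{rem-monotone}
None of the symplectic forms \eqref{path} constructed above is monotone. In
Proposition~\ref{prop-main}, a push-off of $S$ lying outside all the supports
remains symplectic along the path, while $c_1$ vanishes on it. In
Theorem~\ref{thm-rational}, the class of $\omega_t$ is
$t^2[\omega]+(1-t)^2c_1$, and $[\omega]$ is not a multiple of $c_1$ for small
$\delta$. We do not know whether any manifold of Theorem~\ref{thm-groups} carries
a monotone form.
\end{remark}

The product of a weak Fano manifold with a monotone one is weak Fano, as one sees
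by keeping the form on the second factor fixed. Multiplying the manifolds of
Theorem~\ref{thm-groups} by projective spaces, we arrive at the following
statement, which is false for $n\leq2$.

\begin{cor}
For every $n\geq3$ and every finitely presented group $\Gamma$ there are
symplectic weak Fano manifolds of dimension $2n$ with fundamental group $\Gamma$
and arbitrarily large $c_1^n$.
\end{cor}

\end{document}
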